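\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\area}{\mathsf{area}}
\newcommand{\dinv}{\mathsf{dinv}}
\newcommand{\bounce}{\mathsf{bounce}}
\newcommand{\pbounce}{\mathsf{pbounce}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\hgt}{\mathsf{ht}}
\newcommand{\DRise}{\mathsf{DRise}}
\newcommand{\DPeak}{\mathsf{DPeak}}
\newcommand{\DD}{\mathsf{DD}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\PF}{\mathsf{PF}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Nar}{\mathrm{Nar}}
\DeclareMathOperator{\Exp}{Exp}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\newtheorem{theorem}{Theorem}[section]
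\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The decorated Schr\"oder and Narayana theorems]{A short proof of the decorated $q,t$-Schr\"oder and $q,t$-Narayana theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D'Adderio, Iraci and Vanden Wyngaerd proved decorated versions of the $q,t$-Schr\"oder and $q,t$-Narayana theorems, which contain the cases $\langle\cdot,e_{n-d}h_d\rangle$ and $\langle\cdot,h_{n-d}h_d\rangle$ of the Delta conjecture. We give a short proof of both theorems, with all of their statistics. From the theory of Macdonald polynomials we take only the Cauchy identity, Macdonald--Koornwinder reciprocity, and the formula for a single row. The summation formula at the core of the original proof is obtained by summing reciprocity over the one-row partitions.
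\end{abstract}

\maketitle

\section*{Introduction}

The study of diagonal harmonics led Garsia and Haiman to the symmetric function $\nabla e_n$, and to the problem of describing its coefficients by lattice paths. Garsia and Haglund \cite{GH} solved this problem for $\langle\nabla e_n,e_n\rangle$, and Haglund \cite{Hag04} for the scalar products with $e_{n-d}h_d$ and $h_{n-d}h_d$. The latter were related to parallelogram polyominoes in \cite{ADDHL}. The whole of $\nabla e_n$ is described by the shuffle theorem of Carlsson and Mellit \cite{CM}.

The Delta conjecture of Haglund, Remmel and Wilson \cite{HRW} extends this picture to $\Delta'_{e_{n-k-1}}e_n$, using paths with $k$ decorated rises. In \cite{DIV}, D'Adderio, Iraci and Vanden Wyngaerd proved it for the scalar products with $e_{n-d}h_d$ and $h_{n-d}h_d$, and gave three combinatorial interpretations of each. These are their \emph{decorated $q,t$-Schr\"oder} and \emph{decorated $q,t$-Narayana} theorems. The rise version of the conjecture has since been proved in full \cite{DM,BHMPS}.

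The argument of \cite{DIV} has three stages. A long computation gives a summation formula for Macdonald polynomials. The formula gives recursions for certain refinements of the scalar products. Further identities, involving Pieri coefficients, show that the refinements have the right sum.

In this article we prove both theorems by a much shorter route. The summation formula turns out to be a generating function for Macdonald--Koornwinder reciprocity with one partition equal to a row. From it we deduce a single recursion, in the manner of \cite{Hag04,DIV19}, for a sequence of power series $R_r$ in which one alphabet is left arbitrary. Every scalar product that we need is a coefficient of the one series $R_1$, so the third stage disappears. Iterating the recursion writes $R_1$ as a sum of products, and the combinatorial interpretations are different ways of reading that sum.

Part~1 contains the definitions, the statements and a comparison with the known proofs. Part~2 contains the proofs: symmetric functions in Section~\ref{sec:sf}, combinatorics in Sections~\ref{sec:dyck} and~\ref{sec:poly}, and the conclusion in Section~\ref{sec:end}. No result of \cite{DIV} is assumed.

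\part{Definitions and results}

\section{Background and definitions}

\subsection{Symmetric functions}

We work over $\mathbb{Q}(q,t)$ and use plethystic notation as in \cite{Hag08}, with $p_j[\epsilon X]=(-1)^jp_j[X]$. The Hall scalar product is $\langle\,,\rangle$. For $j<0$ we set $e_j=h_j=s_{k+1,1^j}=0$. We write
\[
M\coloneqq(1-q)(1-t),\qquad [r]_q\coloneqq\frac{1-q^r}{1-q},\qquad (u;q)_r\coloneqq\prod_{j=0}^{r-1}(1-uq^j),
\]
\[
\Exp[X]\coloneqq\sum_{j\geq0}h_j[X],\qquad \cE[X]\coloneqq\sum_{j\geq0}e_j[X].
\]
Both $\Exp$ and $\cE$ turn sums into products.

A cell of a partition $\mu$ with co-arm $i$ and co-leg $j$ is identified with the monomial $\chi=q^it^j$. Denoting its arm and leg by $a(\chi)$ and $l(\chi)$, we set
\[
B_\mu\coloneqq\sum_{\chi\in\mu}\chi,\qquad
\Pi_\mu\coloneqq\prod_{\chi\in\mu,\ \chi\neq1}(1-\chi),\qquad
w_\mu\coloneqq\prod_{\chi\in\mu}(q^{a(\chi)}-t^{l(\chi)+1})(t^{l(\chi)}-q^{a(\chi)+1}).
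\]
The Delta operators act on the basis of modified Macdonald polynomials by $\Delta_f\Ht_\mu=f[B_\mu]\Ht_\mu$ and $\Delta'_f\Ht_\mu=f[B_\mu-1]\Ht_\mu$.

\subsection{Combinatorial definitions}

The objects and statistics below are those of \cite[Section~1.2]{DIV}, where their origins are described.

The \emph{height} of a word in the letters $\sN,\sE,\sD$ is its number of $\sN$'s minus its number of $\sE$'s. A \emph{Schr\"oder word} is a word of height $0$ all of whose prefixes have nonnegative height. A \emph{Dyck path} of size $n$ is a Schr\"oder word with $n$ letters $\sN$ and no $\sD$. Its \emph{area word} $a_1\cdots a_n$ lists the heights just before the letters $\sN$. Area words are the words in $\mathbb{N}$ with $a_1=0$ and $a_{i+1}\leq a_i+1$. A \emph{rise} is an $\sN$ directly preceded by an $\sN$, and a \emph{peak} is an $\sN$ directly followed by an $\sE$.

Draw a Schr\"oder word from the origin, with $\sE$ as an east step and with both $\sN$ and $\sD$ as north steps. Its \emph{bounce path} goes north from the origin to the beginning of an east step of the word. It then goes east until its abscissa equals the number of letters $\sN$ in the rows below it, then north again, and so on up to the endpoint of the word. The rows crossed by its successive vertical stretches receive the \emph{labels} $0,1,2,\dots$.

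\begin{definition}
Let $\DD(n)^{\circ d,\ast k}$ be the set of Dyck paths $\pi$ of size $n$ with $d$ decorated peaks and $k$ decorated rises. A step may carry both decorations. If $\DPeak$ and $\DRise$ are the sets of rows of the decorated steps, then
\begin{align*}
\area(\pi)&\coloneqq\textstyle\sum_{i\notin\DRise}a_i,\\
\dinv(\pi)&\coloneqq\#\{i<j\mid a_i=a_j,\ i\notin\DPeak\}+\#\{i<j\mid a_i=a_j+1,\ j\notin\DPeak\}.
\end{align*}
The statistic $\bounce(\pi)$ is the sum of the labels of the underlying Dyck path in the rows outside $\DPeak$. The statistic $\pbounce(\pi)$ is the sum of all the labels of the Schr\"oder word obtained by replacing each decorated peak, together with the $\sE$ after it, by $\sD$.
\end{definition}

A \emph{reduced polyomino} of size $m\times n$ consists of a red and a green path from $(0,0)$ to $(m,n)$, with north and east steps, the red one weakly above the green one. Read their steps alternately, starting with red, and write $\sN$ for a red north or a green east step and $\sE$ otherwise. Add an $\sN$ at the beginning and an $\sE$ at the end. The height after $j$ pairs of steps is $1$ plus twice the difference of the ordinates of the two paths, so we get a Dyck path. The \emph{area word} of the polyomino is the area word of this path, with $0,1,2,3,\dots$ renamed $0,\bar0,1,\bar1,\dots$. This identifies the $m\times n$ reduced polyominoes with the area words having $m+1$ unbarred and $n$ barred letters. The letters $i$ and $\bar\imath$ have \emph{value} $i$, and a \emph{rise} is a letter of greater value than the preceding one.

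The \emph{bounce path} of a polyomino goes east from the origin to the beginning of a green north step, then north to the beginning of a red east step, and so on up to $(m,n)$. The steps of its successive stretches are labelled $0,\bar0,1,\bar1,\dots$, where the first stretch may be empty. A \emph{green peak} is a green east step directly preceded by a green north step.

\begin{definition}
Let $\RP(m,n)^{\ast k}$ be the set of $m\times n$ reduced polyominoes with $k$ decorated rises. On this set, $\area$ is the sum of the values of the undecorated letters of the area word, and $\dinv$ counts the pairs of letters in which the left one is the successor of the right one in $0<\bar0<1<\bar1<\cdots$.

Let $\RP(m,n)^{\circ k}$ be the set of $m\times n$ reduced polyominoes with $k$ decorated green peaks. On this set, $\area$ is the number of squares between the two paths, and $\bounce$ is the sum of the values of the labels of the bounce path, omitting its east steps in the columns of the decorated green peaks.
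\end{definition}

\begin{definition}
The set $\PF^2(m,n)^{\ast k}$ of \emph{two car parking functions} consists of the Dyck paths of size $m+n$ with $k$ decorated rises and with a car $l_i\in\{1,2\}$ in each row $i$. There are $n$ cars $1$ and $m$ cars $2$, and the cars increase strictly up each column. The $\area$ is that of the decorated Dyck path, and
\[
\dinv\coloneqq\#\{i<j\mid a_i=a_j,\ l_i<l_j\}+\#\{i<j\mid a_i=a_j+1,\ l_i>l_j\}.
\]
\end{definition}

\section{The results}

\subsection{The decorated $q,t$-Schr\"oder}

The first statement is \cite[Theorem~3.1]{DIV}.

\begin{theorem}\label{thm:schroeder}
For $n>k\geq0$ and $n\geq d\geq0$, we have
\begin{align*}
\langle\Delta'_{e_{n-k-1}}e_n,e_{n-d}h_d\rangle
&=\sum_{\pi\in\DD(n)^{\circ d,\ast k}}q^{\dinv(\pi)}t^{\area(\pi)}\\
&=\sum_{\pi\in\DD(n)^{\circ d,\ast k}}q^{\area(\pi)}t^{\bounce(\pi)}
=\sum_{\pi\in\DD(n)^{\circ d,\ast k}}q^{\area(\pi)}t^{\pbounce(\pi)}.
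\end{align*}
\end{theorem}

\subsection{The decorated $q,t$-Narayana}

The second statement collects the main identities of \cite[Section~3.2]{DIV}.

\begin{theorem}\label{thm:narayana}
For $m,n,k\geq0$, we have
\[
\langle\Delta_{h_m}e_{n+1},s_{k+1,1^{n-k}}\rangle
=\sum_{P\in\RP(m,n)^{\ast k}}q^{\dinv(P)}t^{\area(P)}
=\sum_{P\in\RP(m,n)^{\circ k}}q^{\area(P)}t^{\bounce(P)}.
\]
If $m+n\geq1$, this polynomial is also equal to
\[
\langle\Delta'_{e_{m+n-k-1}}e_{m+n},h_mh_n\rangle=\sum_{\pi\in\PF^2(m,n)^{\ast k}}q^{\dinv(\pi)}t^{\area(\pi)}.
\]
\end{theorem}

The proofs of both theorems are completed in Section~\ref{sec:end}. The summation formula \cite[Theorem~4.6]{DIV} is proved on the way, in Section~\ref{sec:sum}.

\subsection{State of the art}

The table lists the earlier routes known to us, with the main tools that they use beyond the classical identities of Section~\ref{sec:basic}. Our proof uses none of these tools.

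\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|p{4.7cm}|p{7.3cm}}
Reference & Scope & Further tools\\
\hline
\cite{DIV} & Theorems~\ref{thm:schroeder} and~\ref{thm:narayana} & Tesler's identity, Haglund's formulae for $\nabla E_{n,k}$, a recursion for Pieri coefficients, inductive $q$-binomial summations\\
\cite{DIV19} & The Schr\"oder case with an extra operator $\Delta_{h_m}$ & The summation formula (quoted), Haglund's formula for $\nabla E_{n,k}$, a Pieri summation\\
\cite{DR} & Shorter proofs of symmetric function identities, including the summation formula & The five-term relation \cite{GM}, Tesler's identity, Theta operators\\
\cite{DM,BHMPS} & The rise Delta theorem & The Dyck path algebra, respectively the elliptic Hall algebra
\end{tabular}
\end{center}

Recently Baek, Hwang, La and Yang \cite{BHLY} proved the $q,t$-Catalan formula, and a refinement corresponding to $\langle\Delta_{h_k}\nabla e_n,e_n\rangle$, by partial fractions and symmetrization. Their argument avoids Macdonald polynomials altogether, so it needs less background than ours. It is longer, and its statement has no parameter for decorated peaks.

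\part{Proofs}

\section{Symmetric functions}\label{sec:sf}

Sums over $\mu$ run over all partitions, the empty one included. The letters $u,x,y,z,\alpha,\beta,\gamma,\delta$ are variables, and all identities are between formal power series.

\subsection{Basic identities}\label{sec:basic}

We quote three classical facts \cite[Chapter~VI]{Mac}, in the plethystic form of \cite{GHT} and \cite[Chapter~2]{Hag08}. They are the Cauchy identity, the formula for a single row, and Macdonald--Koornwinder reciprocity \cite[Theorem~3.3]{GHT}, which holds for all partitions $\lambda$ and $\mu$:
\begin{gather}
\cE\left[\frac{XY}{M}\right]=\sum_\mu\frac{\Ht_\mu[X]\Ht_\mu[Y]}{w_\mu},\label{eq:cauchy}\\
\Ht_{(r)}[X]=(q;q)_r\,h_r\left[\frac{X}{1-q}\right],\label{eq:row}\\
\Ht_\mu[1+u(MB_\lambda-1)]\prod_{\chi\in\lambda}(1-u\chi)=\Ht_\lambda[1+u(MB_\mu-1)]\prod_{\chi\in\mu}(1-u\chi).\label{eq:rec}
\end{gather}

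We recall their usual consequences. For $\lambda=\varnothing$, identity \eqref{eq:rec} gives
\begin{equation}\label{eq:eval}
\Ht_\mu[1-u]=\prod_{\chi\in\mu}(1-u\chi),\qquad\text{hence}\qquad\Ht_\mu[\alpha-\epsilon\beta]=\prod_{\chi\in\mu}(\alpha+\beta\chi).
\end{equation}
Equivalently, for $\mu\vdash n\geq1$,
\begin{equation}\label{eq:hook}
\langle\Ht_\mu,e_{n-d}h_d\rangle=e_{n-d}[B_\mu],\qquad\langle\Ht_\mu,s_{k+1,1^{n-k-1}}\rangle=e_{n-k-1}[B_\mu-1].
\end{equation}
Dividing \eqref{eq:rec} by $1-u$ and setting $u=1$, and then taking $\lambda=(r)$, we get
\begin{align}
\Pi_\lambda\Ht_\mu[MB_\lambda]&=\Pi_\mu\Ht_\lambda[MB_\mu]&&(\lambda,\mu\neq\varnothing),\label{eq:rec1}\\
\Ht_\mu[M[r]_q]&=(1-q^r)\,\Pi_\mu\,h_r[(1-t)B_\mu]&&(\mu\neq\varnothing,\ r\geq0),\label{eq:rec2}
\end{align}
where both sides of \eqref{eq:rec2} vanish for $r=0$. Finally, we use the $q$-binomial theorem in the forms
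\begin{equation}\label{eq:qbin}
h_j\left[\frac{1-u}{1-q}\right]=\frac{(u;q)_j}{(q;q)_j},\qquad h_j[[s]_q]=\qbinom{s+j-1}{s-1},\qquad e_j[[s]_q]=q^{\binom j2}\qbinom{s}{j}\qquad(s\geq1).
\end{equation}

\subsection{The summation formula}\label{sec:sum}

\begin{theorem}\label{thm:sum}
Let $A\coloneqq\alpha-\epsilon\beta$ and $A'\coloneqq\alpha-\epsilon t\beta$. For $r\geq0$, we have
\begin{equation}\label{eq:sum}
(1-q^r)\sum_\mu\frac{\Ht_\mu[X]\Ht_\mu[A]}{w_\mu}\,h_r[(1-t)B_\mu]
=\cE\left[\frac{XA'}{M}\right]\sum_{s\geq0}(1-q^s)\,e_s[[r]_qA]\,h_s\left[\frac{X}{1-q}\right].
\end{equation}
\end{theorem}

\begin{proof}
It suffices to treat $A=1-u$ and $A'=1-tu$. The statement then follows by replacing $X$ with $\alpha X$ and setting $u=-\beta/\alpha$ in the coefficients.

Let $U\coloneqq(1-u)/(1-q)$. Take $\lambda=(j)$ in \eqref{eq:rec} and divide by $(q;q)_j$. By \eqref{eq:row}, \eqref{eq:eval} and \eqref{eq:qbin}, the result is
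\[
\Ht_\mu[1-u]\;h_j[U+u(1-t)B_\mu]=h_j[U]\;\Ht_\mu[1-tu-(1-t)uq^j].
\]
Multiplying by $z^j\Ht_\mu[X]/w_\mu$ and summing over $j\geq0$ and $\mu$, we obtain
\begin{align*}
&\Exp[zU]\sum_\mu\frac{\Ht_\mu[X]\Ht_\mu[1-u]}{w_\mu}\Exp[zu(1-t)B_\mu]\\
\text{(using \eqref{eq:cauchy})}\quad&=\cE\left[\frac{X(1-tu)}{M}\right]\sum_{j\geq0}z^jh_j[U]\;\cE\left[-\frac{uq^jX}{1-q}\right]\\
&=\cE\left[\frac{X(1-tu)}{M}\right]\sum_{s\geq0}(-u)^sh_s\left[\frac{X}{1-q}\right]\Exp[zq^sU].
\end{align*}
Divide by $\Exp[zU]$ and take the coefficient of $z^r$. Since $(q^s-1)U=(u-1)[s]_q$, this gives
\begin{equation}\label{eq:sum0}
u^r\sum_\mu\frac{\Ht_\mu[X]\Ht_\mu[1-u]}{w_\mu}h_r[(1-t)B_\mu]
=\cE\left[\frac{X(1-tu)}{M}\right]\sum_{s\geq0}(-u)^sh_r[(u-1)[s]_q]\,h_s\left[\frac{X}{1-q}\right].
\end{equation}

It remains to rewrite the coefficients. For $r,s\geq1$, the addition formula and \eqref{eq:qbin} give
\begin{equation}\label{eq:expand}
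u^sh_r[(u-1)[s]_q]=\sum_{i=0}^{\min(r,s)}(-1)^iu^{r+s-i}q^{\binom i2}\qbinom{s}{i}\qbinom{r+s-i-1}{s-1},
\end{equation}
and
\[
(1-q^r)\qbinom{s}{i}\qbinom{r+s-i-1}{s-1}=\frac{(1-q^r)(1-q^s)\,(q;q)_{r+s-i-1}}{(q;q)_i\,(q;q)_{r-i}\,(q;q)_{s-i}}
\]
is symmetric in $r$ and $s$. As $(-1)^sh_s[-Y]=e_s[Y]$, it follows that
\[
(1-q^r)(-u)^sh_r[(u-1)[s]_q]=u^r(1-q^s)\,e_s[(1-u)[r]_q].
\]
This also holds if $rs=0$, when both sides vanish. So \eqref{eq:sum} is \eqref{eq:sum0} multiplied by $(1-q^r)u^{-r}$.
\end{proof}

\begin{remark}
For $r\geq1$, insert \eqref{eq:expand} in \eqref{eq:sum0}, divide by $u^r$ and write $s=i+j$. The coefficient of $(-u)^\ell$, in degree $m$ in $X$, is
\begin{multline*}
\sum_{\mu\vdash m}\frac{\Ht_\mu[X]}{w_\mu}h_r[(1-t)B_\mu]\,e_\ell[B_\mu]\\
=\sum_{j=0}^{\ell}t^{\ell-j}\sum_{i=0}^{r}q^{\binom i2}\qbinom{i+j}{i}\qbinom{r+j-1}{i+j-1}h_{i+j}\left[\frac{X}{1-q}\right]h_{\ell-j}\left[\frac XM\right]e_{m-i-\ell}\left[\frac XM\right],
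\end{multline*}
where the term $i=j=0$ is zero. This is the form in which the formula appears in \cite[Theorem~4.6]{DIV}.
\end{remark}

\subsection{One family of plethystic formulae}

For $r\geq0$ and two alphabets $X$ and $Y$, we set
\[
R_r[X;Y]\coloneqq\sum_\mu\frac{\Ht_\mu[M[r]_q]\,\Ht_\mu[X]}{w_\mu}\;\cE[YB_\mu].
\]
In particular $R_0=1$. When $Y=\gamma-\epsilon\delta$, the next theorem is a generating function form of the recursion in \cite[Section~3.3]{DIV19}. The way it is deduced from the summation formula is the one used there, and goes back to \cite{Hag04}.

\begin{theorem}\label{thm:exchange}
With $A$ and $A'$ as in Theorem~\ref{thm:sum}, for every $r\geq0$ and every alphabet $Y$ we have
\begin{equation}\label{eq:exchange}
R_r[A;Y]=\sum_{s\geq0}e_s[[r]_qA]\;R_s[Y;A'].
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:cauchy}, $\cE[YB_\mu]=\sum_\nu\Ht_\nu[Y]\Ht_\nu[MB_\mu]/w_\nu$. Comparing the coefficients of $\Ht_\nu[Y]/w_\nu$, we must show that
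\begin{equation}\label{eq:coeff}
\sum_\mu\frac{\Ht_\mu[A]}{w_\mu}\,\Ht_\mu[M[r]_q]\,\Ht_\nu[MB_\mu]=\cE[A'B_\nu]\sum_{s\geq0}e_s[[r]_qA]\,\Ht_\nu[M[s]_q].
\end{equation}
For $\nu=\varnothing$ this is \eqref{eq:cauchy}. For $\nu\neq\varnothing$, identities \eqref{eq:rec2} and \eqref{eq:rec1} give
\[
\Ht_\mu[M[r]_q]\,\Ht_\nu[MB_\mu]=\Pi_\nu\,(1-q^r)\,h_r[(1-t)B_\mu]\,\Ht_\mu[MB_\nu],
\]
where both sides vanish if $\mu=\varnothing$. So the left side of \eqref{eq:coeff} is $\Pi_\nu$ times the left side of \eqref{eq:sum} at $X=MB_\nu$. By \eqref{eq:rec2}, the same is true of the right sides.
\end{proof}

We now specialize both alphabets. Using \eqref{eq:eval}, we set
\begin{align}
F_r(\alpha,\beta;\gamma,\delta)&\coloneqq R_r[\alpha-\epsilon\beta;\gamma-\epsilon\delta]=\sum_\mu\frac{\Ht_\mu[M[r]_q]}{w_\mu}\prod_{\chi\in\mu}\frac{(\alpha+\beta\chi)(1+\gamma\chi)}{1-\delta\chi},\label{eq:F}\\
K_{r,s}(\alpha,\beta)&\coloneqq e_s[[r]_q(\alpha-\epsilon\beta)]=\left.\prod_{j=0}^{r-1}\frac{1+\alpha q^jz}{1-\beta q^jz}\,\right|_{z^s}.\label{eq:K}
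\end{align}
Then \eqref{eq:exchange} becomes
\begin{equation}\label{eq:recursion}
F_r(\alpha,\beta;\gamma,\delta)=\sum_{s\geq0}K_{r,s}(\alpha,\beta)\,F_s(\gamma,\delta;\alpha,t\beta).
\end{equation}

\begin{corollary}\label{cor:product}
We have
\begin{equation}\label{eq:product}
F_1(\alpha,\beta;\gamma,\delta)=\sum\;\prod_{i\geq0}K_{s_{i-1},r_i}(\alpha,t^i\beta)\,K_{r_i,s_i}(\gamma,t^i\delta),
\end{equation}
where $s_{-1}=1$ and the sum is over the eventually zero sequences $(r_0,s_0,r_1,s_1,\dots)$ in $\mathbb{N}$.
\end{corollary}

\begin{proof}
Iterate \eqref{eq:recursion}. Since $F_0=K_{0,0}=1$ and $K_{0,s}=0$ for $s>0$, a term no longer changes once an index equals $0$. Since $K_{r,s}$ is homogeneous of degree $s$, after $p$ steps all the other terms have order at least $p$ in $\alpha,\beta,\gamma,\delta$.
\end{proof}

\subsection{The coefficients of $F_1$}

We abbreviate
\[
\Sch_{n,k,d}\coloneqq\langle\Delta'_{e_{n-k-1}}e_n,e_{n-d}h_d\rangle,\qquad
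\Nar_{m,n,k}\coloneqq\langle\Delta_{h_n}e_{m+1},s_{k+1,1^{m-k}}\rangle.
\]
Sums of the former are over $n\geq1$ and $k,d\geq0$, and sums of the latter are over $m,n,k\geq0$.

\begin{proposition}\label{prop:coeff}
We have
\begin{align}
F_1(\alpha,\beta;\gamma,0)&=1+(\alpha+\beta)\sum\Sch_{n,k,d}\;\alpha^k\beta^{n-k-1}\gamma^{n-d},\label{eq:S1}\\
F_1(\alpha,\beta;\gamma,0)&=1+(1+\gamma)\sum\Sch_{n,k,d}\;\alpha^d\beta^{n-d}\gamma^{n-k-1},\label{eq:S2}\\
F_1(0,\beta;\gamma,\alpha\gamma)&=1+\sum\Sch_{n,k,d}\;\alpha^k\beta^{n-k}\gamma^{n-d},\label{eq:S3}\\
F_1(\alpha,\beta;0,\delta)&=1+(\alpha+\beta)\sum\Nar_{m,n,k}\;\alpha^k\beta^{m-k}\delta^n.\label{eq:N}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{eq:cauchy}, $e_n=\sum_{\mu\vdash n}\Ht_\mu[M]\Ht_\mu/w_\mu$. So \eqref{eq:hook} gives
\[
\Sch_{n,k,d}=\sum_{\mu\vdash n}\frac{\Ht_\mu[M]}{w_\mu}e_{n-k-1}[B_\mu-1]\,e_{n-d}[B_\mu],\qquad
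\Nar_{m,n,k}=\sum_{\mu\vdash m+1}\frac{\Ht_\mu[M]}{w_\mu}e_{m-k}[B_\mu-1]\,h_n[B_\mu].
\]
Now expand the products in \eqref{eq:F}. Setting aside the factor $\alpha+\beta$ of the cell $\chi=1$ gives \eqref{eq:S1} and \eqref{eq:N}. Setting aside its factor $1+\gamma$ gives \eqref{eq:S2}.

For \eqref{eq:S3}, note that $F_s(\gamma,0;\alpha,t\beta)=F_s(\gamma,\alpha\gamma;0,t\beta)$, as is visible in \eqref{eq:F}. Call this series $G_s$. Since $K_{1,s}(\alpha,\beta)=(\alpha+\beta)\beta^{s-1}$ for $s\geq1$, the recursion \eqref{eq:recursion} gives
\[
F_1(\alpha,\beta;\gamma,0)=1+(\alpha+\beta)\sum_{s\geq1}\beta^{s-1}G_s,\qquad
F_1(0,\beta;\gamma,\alpha\gamma)=1+\beta\sum_{s\geq1}\beta^{s-1}G_s.
\]
Hence \eqref{eq:S3} follows from \eqref{eq:S1}.
\end{proof}

The next identity is proved in \cite{DIV} by applying \cite[Corollary~2]{Hag04} twice. We do the same, that corollary being the simplest case of Theorem~\ref{thm:exchange}.

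\begin{proposition}\label{prop:twopart}
For $m+n\geq1$ and $k\geq0$, we have $\Nar_{m,n,k}=\langle\Delta'_{e_{m+n-k-1}}e_{m+n},h_mh_n\rangle$. Consequently $\Nar_{m,n,k}=\Nar_{n,m,k}$ for all $m,n,k\geq0$.
\end{proposition}

\begin{proof}
From \eqref{eq:exchange} with $r=1$ and $\beta=0$, and from \eqref{eq:eval}, we get the two rules
\[
R_1[x;Y]=1+xR_1[Y;x],\qquad R_1[x-\epsilon xy;Y]=R_1[x;Y+y].
\]
Applying them alternately, starting with the second,
\begin{align*}
F_1(x,xz;0,yz)&=R_1[x;z-\epsilon yz]=1+xR_1[z-\epsilon yz;x]\\
&=1+xR_1[z;x+y]=1+x+xzR_1[x+y;z].
\end{align*}
The coefficient of $x^my^n$ in $f[x+y]$ is $\langle f,h_mh_n\rangle$, and $\cE[zB_\mu]=(1+z)\,\cE[z(B_\mu-1)]$. Therefore
\[
F_1(x,xz;0,yz)=1+x(1+z)\Bigl(1+\sum_{m+n>k\geq0}\langle\Delta'_{e_{m+n-k-1}}e_{m+n},h_mh_n\rangle\,x^my^nz^{m+n-k}\Bigr).
\]
By \eqref{eq:N}, the series in parentheses equals $\sum\Nar_{m,n,k}\,x^my^nz^{m+n-k}$.
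\end{proof}

\section{Combinatorics of decorated Dyck paths}\label{sec:dyck}

It remains to interpret \eqref{eq:product}. The decompositions in this section and the next are not new. They underlie Haglund's $\zeta$ map \cite[Theorem~3.15]{Hag08}, its versions for Schr\"oder paths \cite{EHKK} and polyominoes \cite{ADDHL}, and the decorated recursions of \cite[Chapters~5 and~6]{DIV}. We arrange them so that each one produces the factors of \eqref{eq:product} directly.

\subsection{Chains of words}

\begin{definition}
A \emph{chain} is a sequence $(W_0,W_1,\dots)$ of words in $\sN,\sE,\sD$, almost all empty, such that every nonempty $W_i$ begins with $\sE$, the word $W_0$ has exactly one $\sE$, and $W_{i+1}$ has as many $\sE$'s as $W_i$ has $\sN$'s. It is \emph{plain} if it has no $\sD$. For a letter $\ell$ of $W_i$, we set
\begin{equation}\label{eq:ht}
\hgt(\ell)\coloneqq\#\{\sE\text{'s after $\ell$ in }W_i\}+\#\{\sN\text{'s before $\ell$ in }W_i\}.
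\end{equation}
\end{definition}

\begin{lemma}\label{lem:chains}
\leavevmode
\begin{enumerate}
\item[(a)] The equation $\sE w=W_0W_1\cdots$ defines a bijection between chains and Schr\"oder words $w$. The letters $\sN$ and $\sD$ of $W_i$ lie in the rows labelled $i$. Moreover, $\hgt(\ell)$ is the height of $w$ just after $\ell$ if $\ell$ is an $\sE$, and just before $\ell$ otherwise.
\item[(b)] Prefix an area word with $-1$, and let $W_i$ be its subword of letters $i-1$ and $i$, written as $\sE$ and $\sN$ respectively. This defines a bijection between area words and plain chains. A letter $i$ directly follows a given letter $i-1$ in $W_i$ if and only if it does so in the whole word.
\end{enumerate}
\end{lemma}

For example, the area word $011201$ has the chain $(\mathsf{ENN},\mathsf{ENNEN},\mathsf{EENE},\sE)$. In both parts the empty word corresponds to the \emph{trivial} chain, with $W_0=\sE$.

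\begin{proof}
(a) Let $x_i$ be the number of $\sN$'s in $W_0\cdots W_{i-1}$. The conditions on a chain say that $W_0\cdots W_i$ has $x_i+1$ letters $\sE$, and is followed by an $\sE$ or by nothing. So the height of $w$ at a point of $W_i$ is the number of later $\sE$'s plus the number of earlier $\sN$'s in $W_i$. This proves the claim on $\hgt$, and shows that $w$ is a Schr\"oder word.

The same conditions force $W_i$ to end just before the $(x_i+1)$-st $\sE$ of $w$, or at the end of $w$ if there is no such letter. This is where the bounce path stops going north along the abscissa $x_i$. Conversely, cutting any Schr\"oder word by this rule gives a chain: the height before an $\sE$ is positive, so $x_{i+1}>x_i$ until the word is exhausted.

(b) In the subword of the letters $\leq i$, every maximal run of $i$'s directly follows an $i-1$. So this subword is recovered from the subword of the letters $\leq i-1$ by inserting, directly after each $i-1$, the run that follows it in $W_i$. These insertions produce an area word from any plain chain. Later insertions take place directly after letters $\geq i$, so they never separate an $i-1$ from the $i$ that follows it.
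\end{proof}

For a word $W$, let $\inv(W)$ be the number of pairs formed by an $\sN$ and a later $\sE$.

\begin{lemma}\label{lem:words}
Consider the words $W$ with $r$ letters $\sE$ and $s$ letters $\sN$ that do not begin with $\sN$, and in which any $\sN$ directly following an $\sE$ may be marked. Then
\[
\sum_Wq^{\inv(W)}\alpha^{\#\text{marked }\sN}\beta^{\#\text{unmarked }\sN}=K_{r,s}(\alpha,\beta).
\]
\end{lemma}

\begin{proof}
Let $z$ count the letters $\sN$, and take the $\sE$ that has $j$ letters $\sE$ to its right. The run of $\sN$'s after it has generating function $(1+\alpha q^jz)/(1-\beta q^jz)$. The runs are independent, so we get \eqref{eq:K}.
\end{proof}

\subsection{The three bistatistics}

\begin{proposition}\label{prop:dyck}
With sums over $n\geq1$, $k,d\geq0$ and $\pi\in\DD(n)^{\circ d,\ast k}$, we have
\begin{align}
F_1(\alpha,\beta;\gamma,0)&=1+(\alpha+\beta)\sum q^{\dinv(\pi)}t^{\area(\pi)}\alpha^k\beta^{n-k-1}\gamma^{n-d},\label{eq:C1}\\
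F_1(\alpha,\beta;\gamma,0)&=1+(1+\gamma)\sum q^{\area(\pi)}t^{\bounce(\pi)}\alpha^d\beta^{n-d}\gamma^{n-k-1},\label{eq:C2}\\
F_1(0,\beta;\gamma,\alpha\gamma)&=1+\sum q^{\area(\pi)}t^{\pbounce(\pi)}\alpha^k\beta^{n-k}\gamma^{n-d}.\label{eq:C3}
\end{align}
\end{proposition}

\begin{proof}
Consider plain chains in which any $\sN$ directly following an $\sE$ may be \emph{marked}, and any $\sE$ outside $W_0$ that is not directly followed by an $\sN$ may be \emph{inactive}. The other $\sE$'s are \emph{active}. Give weight $\alpha$ to a marked $\sN$, weight $t^i\beta$ to an unmarked $\sN$ of $W_i$, and weight $\gamma q^{\hgt}$ to an active $\sE$ outside $W_0$. The weight of a chain is the product of these weights. We claim that the total weight is $F_1(\alpha,\beta;\gamma,0)$.

Fix the number $r_i$ of $\sN$'s in $W_i$ and the number $s_i$ of active $\sE$'s in $W_{i+1}$. The word $W_0$ contributes $K_{1,r_0}(\alpha,\beta)$. Since every run of $\sN$'s directly follows an active $\sE$, the word $W_{i+1}$ amounts to two independent choices.
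\begin{itemize}
\item We choose which $s_i$ of its $r_i$ letters $\sE$ are active. This determines the first summand of \eqref{eq:ht} for these letters, and contributes $\gamma^{s_i}e_{s_i}[[r_i]_q]=K_{r_i,s_i}(\gamma,0)$.
\item We choose the marked word left after deleting the inactive letters. This determines the second summand, and contributes $K_{s_i,r_{i+1}}(\alpha,t^{i+1}\beta)$ by Lemma~\ref{lem:words}.
\end{itemize}
The claim now follows from \eqref{eq:product}. The trivial chain has weight $1$, and we read the other chains in two ways.

\medskip

\emph{Proof of \eqref{eq:C1}.} Read the chain as an area word, by Lemma~\ref{lem:chains}(b). A letter $i\geq0$ appears as an $\sN$ in $W_i$ and as an $\sE$ in $W_{i+1}$. It may be marked exactly when it is a rise or the first letter, and it may be inactive exactly when it is a peak. Decorate the marked rises and the inactive peaks. The first letter, as an $\sN$, gives the factor $\alpha+\beta$, and the exponent of $t$ is $\area$. For an active letter $i$, the number $\hgt$ counts the later letters $i$ and the earlier letters $i+1$. So the exponent of $q$ is $\dinv$.

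\medskip

\emph{Proof of \eqref{eq:C2}.} Read the chain as a Dyck path, by Lemma~\ref{lem:chains}(a). Every maximal run of $\sN$'s lies in a single $W_i$. Decorate the peak that ends the run when its first letter is marked. Then the exponent of $t$ is $\bounce$.

The letters that may be inactive are the last $\sE$, which gives the factor $1+\gamma$, and the \emph{falls}, that is, the $\sE$'s directly followed by an $\sE$. The path crosses each height $h\geq1$ as often upwards as downwards. So we can match, in order, the falls ending at height $h$ with the rises starting at height $h$. Decorate the rises matched with inactive falls. The heights just after all the $\sE$'s have the same sum $\sum_ia_i$ as the heights just before all the $\sN$'s. Hence the exponent of $q$ is $\area$.

\medskip

\emph{Proof of \eqref{eq:C3}.} Apply Lemma~\ref{lem:chains}(a) to the Schr\"oder word that defines $\pbounce(\pi)$. In this word, the rises are the letters $\sN$ or $\sD$ that directly follow an $\sN$. Split the letters $\sN$ and $\sD$ into \emph{stacks}, each consisting of a letter that is not a decorated rise and of the maximal run of decorated rises after it. A stack with $p\geq0$ decorated rises has shape $\sN^p\sN$ or $\sN^p\sD$, and lies in a single $W_i$. Stacks of any shapes may follow one another.

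The term of $\pi$ in \eqref{eq:C3} has a factor $t^i\beta q^{\hgt}$ for the first letter of each stack of $W_i$, a factor $t^i\alpha$ for each decorated rise of $W_i$, and a factor $\gamma$ for each $\sN$. Suppose that $W_i$ has $r_i$ stacks and $s_i$ letters $\sN$, so that it has $s_{i-1}$ letters $\sE$. Again $W_i$ amounts to two independent choices.
\begin{itemize}
\item We interlace the stacks with the $\sE$'s. This accounts for the factors $t^i\beta$ and for the first summand of \eqref{eq:ht}. It contributes $K_{s_{i-1},r_i}(0,t^i\beta)$ by Lemma~\ref{lem:words}.
\item We choose the shapes. If a stack has $j$ stacks to its right in $W_i$, then each of its $\sN$'s gives a factor $q^j$ through the second summand of \eqref{eq:ht}. With $z$ counting the $\sN$'s, this stack has generating function
\[
\sum_{p\geq0}(t^i\alpha\gamma q^jz)^p\,(1+\gamma q^jz)=\frac{1+\gamma q^jz}{1-t^i\alpha\gamma q^jz}.
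\]
By \eqref{eq:K}, the shapes contribute $K_{r_i,s_i}(\gamma,t^i\alpha\gamma)$.
\end{itemize}
By \eqref{eq:product}, the total is $F_1(0,\beta;\gamma,\alpha\gamma)$.
\end{proof}

\section{Combinatorics of polyominoes}\label{sec:poly}

\begin{proposition}\label{prop:poly}
With outer sums over $m,n,k\geq0$, we have
\begin{align*}
F_1(\alpha,\beta;0,\delta)&=1+(\alpha+\beta)\sum\alpha^k\beta^{m-k}\delta^n\sum_{P\in\RP(m,n)^{\ast k}}q^{\dinv(P)}t^{\area(P)}\\
&=1+(\alpha+\beta)\sum\alpha^k\beta^{m-k}\delta^n\sum_{P\in\RP(m,n)^{\circ k}}q^{\area(P)}t^{\bounce(P)}.
\end{align*}
\end{proposition}

\begin{proof}
Consider plain chains in which an $\sN$ directly following an $\sE$ may be marked, but only in the words of even index. Give weight $\alpha$ to a marked $\sN$, weight $t^i\beta$ to an unmarked $\sN$ of $W_{2i}$, and weight $t^i\delta$ to an $\sN$ of $W_{2i+1}$. Multiply the product of these weights by $q^{\sum_j\inv(W_j)}$. By Lemma~\ref{lem:words} and \eqref{eq:product}, with $r_i$ and $s_i$ the numbers of $\sN$'s in $W_{2i}$ and $W_{2i+1}$, the total weight is $F_1(\alpha,\beta;0,\delta)$. In a nontrivial chain, the first $\sN$ of $W_0$ gives the factor $\alpha+\beta$, and we disregard its mark from now on.

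For the first equality, read the chain as an area word in $0,\bar0,1,\bar1,\dots$, by Lemma~\ref{lem:chains}(b). The $\sN$'s of $W_{2i}$ are the letters $i$, and those of $W_{2i+1}$ are the letters $\bar\imath$. The letters that may be marked are the rises. So the exponent of $t$ is $\area$, and $\sum_j\inv(W_j)$ is $\dinv$.

For the second equality, take a polyomino, and extend its red path and its bounce path by an initial east step from $(-1,0)$. Write the bounce path as $\sE^{r_0}\sN^{s_0}\sE^{r_1}\sN^{s_1}\cdots$, and set $W_0\coloneqq\sE\sN^{r_0}$.
\begin{itemize}
\item Cut the red path where the bounce path turns east. For $i\geq0$, the $i$-th piece begins with an east step and has $r_i$ east and $s_i$ north steps. Call it $W_{2i+1}$.
\item Cut the green path where the bounce path turns north, and discard the initial $r_0-1$ east steps. The $i$-th piece begins with a north step and has $s_i$ north and $r_{i+1}$ east steps. Exchange the letters $\sN$ and $\sE$ in it, and call the result $W_{2i+2}$.
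\end{itemize}
This is a nontrivial plain chain. Conversely, any such chain defines a red path weakly above $\sE^{r_0}\sN^{s_0}\cdots$ and a green path weakly below it, and that path is their bounce path. So we have a bijection. The number of squares between the bounce path and the piece recorded by $W_j$ is $\inv(W_j)$, so the exponent of $q$ is $\area$. For $i\geq1$, the letters of $W_{2i}$ that may be marked are the green peaks in the columns labelled $i$. So the exponent of $t$ is $\bounce$.
\end{proof}

The last ingredient is the relabelling of \cite[Section~6.3]{DIV}.

\begin{lemma}\label{lem:cars}
There is a bijection $\PF^2(m,n)^{\ast k}\to\RP(m,n)^{\ast k}$ that preserves $\dinv$ and $\area$.
\end{lemma}

\begin{proof}
In the area word of a two car parking function, put a bar on the letters with car $1$, and prefix the result with $0$. In a parking function, a letter $i$ can be followed by $i+1$ only if their cars are $1$ and $2$, in this order. This says exactly that the new word is an area word in $0,\bar0,1,\bar1,\dots$. It has $m+1$ unbarred and $n$ barred letters, and rises and values are preserved. The two kinds of pairs counted by $\dinv$ become a letter $\bar\imath$ before a letter $i$, and a letter $i+1$ before a letter $\bar\imath$. These are the pairs counted by the $\dinv$ of the polyomino.
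\end{proof}

\section{Putting the pieces together}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:schroeder}]
Compare \eqref{eq:S1}, \eqref{eq:S2} and \eqref{eq:S3} with \eqref{eq:C1}, \eqref{eq:C2} and \eqref{eq:C3} respectively. In each case the monomial in $\alpha,\beta,\gamma$ under the sum determines $n$, $k$ and $d$. So each of the three enumerators equals $\Sch_{n,k,d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:narayana}]
By \eqref{eq:N} and Proposition~\ref{prop:poly}, both sums over polyominoes equal $\Nar_{m,n,k}$. By Lemma~\ref{lem:cars}, so does the sum over two car parking functions. By Proposition~\ref{prop:twopart}, this polynomial equals $\Nar_{n,m,k}=\langle\Delta_{h_m}e_{n+1},s_{k+1,1^{n-k}}\rangle$, and for $m+n\geq1$ it also equals $\langle\Delta'_{e_{m+n-k-1}}e_{m+n},h_mh_n\rangle$.
\end{proof}

\end{document}
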